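\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{\bf A short proof that linearly recurrent subshifts have finitely many non-periodic subshift factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Durand proved that, up to isomorphism, a linearly recurrent subshift has only finitely many non-periodic subshift factors. We give a short and self-contained proof. We record, on a grid of bounded size, the approximate positions at which the image of one fixed sequence repeats itself, and we show that two factor maps with the same record have the same fibres. The proof needs neither return words nor the fact that the factor maps are finite-to-one.

\section{Introduction.}

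Linearly recurrent (LR) subshifts were introduced by Durand, Host and Skau \cite{DHS}. They are the minimal subshifts in which the gaps between occurrences of a word are at most a fixed multiple of its length, and they include the subshifts of primitive substitutions. It is shown in \cite{DHS} that chains of non-periodic subshift factors of an LR subshift have bounded length. Durand \cite{Du} then proved that there are only finitely many such factors. The purpose of this note is to give a simpler proof of his theorem, in the following form.

\begin{theo}
\label{main}
Let $(X,T)$ be an LR subshift with constant $K$, and put $M=6(K+1)(K+2)$. In any family of more than $2^{M^2}$ factor maps from $(X,T)$ onto non-periodic subshifts, two maps have the same fibres. In particular, $(X,T)$ has at most $2^{M^2}$ non-periodic subshift factors up to isomorphism.
\end{theo}

The proof in \cite{Du} applies the pigeonhole principle to morphisms between alphabets of return words. It needs the unique decomposition of sequences into return words, bounds on the lengths and on the number of return words in $X$ and in its factors, and a theorem saying that the factor maps are finite-to-one. Cortez, Durand and Petite \cite{CDP} extended the result to Delone systems. They use Vorono\"{\i} cells of return vectors, several counts of patches, and again a finite-to-one theorem. Espinoza \cite{Es} extended it to all minimal subshifts of finite topological rank, by a much longer study of $S$-adic representations. Our argument does not reach that generality.

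We keep the plan of \cite{Du}: find two factor maps with the same finite data, show that each is constant up to a shift on the fibres of the other, and show that this shift is zero. From \cite{CDP}, the closest earlier proof, we take the idea of recording coincidences only up to a small translation and then proving that the translation does not vary. Two changes remove the preparatory theory.

First, the finite data are read directly on one sequence. We fix $x\in X$, list the pairs of positions at which $\phi(x)$ shows the same long word, and round these positions. This is a low-resolution version of the recurrence plot of \cite{EKR}. The number of possible plots is bounded by the size of the grid, so nothing has to be decomposed or counted in $X$ or in its factors. Second, the shift we obtain is bounded. Together with minimality this forces it to be zero, so the finite-to-one theorem is not needed.

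Section \ref{defs} fixes the vocabulary. Section \ref{factors} contains two short lemmas and the proof of Theorem \ref{main}. Apart from elementary facts on minimal systems, the only result we use without proof is the Curtis--Hedlund--Lyndon theorem.

\section{Definitions and background.}
\label{defs}

\subsection{Subshifts and factor maps.}

Let $A$ be a finite alphabet. For $x\in A^{\ZZ}$ we write $x_{[i,j)}=x_ix_{i+1}\cdots x_{j-1}$, and we say that this word {\it occurs} in $x$ at position $i$. On every alphabet, $T$ denotes the shift, $(Tx)_i=x_{i+1}$. A {\it subshift} $(X,T)$ is given by a non-empty closed set $X\subset A^{\ZZ}$ with $TX=X$. Its {\it language} $L(X)$ is the set of words occurring in its points. It is {\it minimal} if no non-empty closed proper subset of $X$ is invariant. In that case every word of $L(X)$ occurs with bounded gaps in every point of $X$. A minimal subshift is {\it non-periodic} if it is infinite, and it then has no periodic point.

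A {\it factor map} $\phi:(X,T)\to(Y,T)$ is a continuous surjection commuting with $T$. It is an {\it isomorphism} if it is also injective. Factors of minimal subshifts are minimal. The Curtis--Hedlund--Lyndon theorem \cite[Theorem 6.2.9]{LM} says that every factor map $\phi$ between subshifts has a {\it radius}, that is, an integer $n\geq 1$ such that $\phi(x)_i$ is a function of the word $x_{i-n}\cdots x_{i+n}$ alone. Any larger integer is then a radius too.

Two factor maps $\phi$ and $\psi$ defined on $X$ have the {\it same fibres} if $\phi(a)=\phi(b)$ is equivalent to $\psi(a)=\psi(b)$. Their images are then isomorphic. Indeed, $\phi(a)\mapsto\psi(a)$ is a well-defined bijection commuting with $T$, and it is continuous because, by compactness, $\phi$ is a quotient map.

\subsection{Linearly recurrent subshifts.}

\begin{defi}
A minimal subshift $(X,T)$ is {\rm linearly recurrent} with constant $K\in\mathbb{N}$ if, in each point of $X$, two consecutive occurrences of a non-empty word $u$ are at distance at most $K|u|$.
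\end{defi}

These distances are the lengths of the return words to $u$, so this is the definition used in \cite{Du}. Put $C=K+1$. A word of $L(X)$ of length $\ell\geq 1$ occurs, in each point of $X$, at one of any $K\ell$ consecutive positions. Hence
\begin{equation}
\label{LR}
\mbox{each word of $L(X)$ of length $C\ell$ contains all words of $L(X)$ of length $\ell$.}
\end{equation}
We use linear recurrence only through (\ref{LR}).

\section{Factors of LR subshifts.}
\label{factors}

Throughout this section $(X,T)$ is an LR subshift with constant $K$, and $C=K+1$.

\subsection{Two lemmas.}

The first lemma is a form of the known fact that non-periodic LR systems have no long repetitions with a short period (see \cite{DHS,So,CDP}).

\begin{lemma}
\label{period}
Let $\psi$ be a factor map of radius $n$ from $(X,T)$ onto a non-periodic subshift $(Y,T)$. If $y\in Y$ and $0<p<4n$, then $y_s=y_{s+p}$ cannot hold for $6Cn$ consecutive integers $s$.
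\end{lemma}
{\bf Proof.} Suppose it holds for all $s$ in an interval $I$ of $6Cn$ integers, and write $y=\psi(b)$. Let $a\in X$. By (\ref{LR}) there is $s\in I$ with $a_{[-n,5n)}=b_{[s-n,s+5n)}$. Therefore $\psi(a)_0=y_s=y_{s+p}=\psi(a)_p$. As $a$ is arbitrary, $T^p$ is the identity on $Y$, a contradiction.\hfill$\Box$

\medskip

The second lemma is a variant of \cite[Lemma 21]{Du}, in which a bound on the shift replaces the hypothesis that $\phi$ is finite-to-one.

\begin{lemma}
\label{shift}
Let $\phi$ and $\psi$ be factor maps from $(X,T)$ onto non-periodic subshifts. Suppose there is a constant $D$ such that $\phi(a)=\phi(b)$ implies $\psi(b)=T^k\psi(a)$ for some $k$ with $|k|\leq D$. Then $\phi(a)=\phi(b)$ implies $\psi(a)=\psi(b)$.
\end{lemma}
{\bf Proof.} Let $\phi(a)=\phi(b)$ and $\psi(b)=T^k\psi(a)$. The set
$$
Z=\{(z,z')\in X\times X\ ;\ \phi(z')=\phi(z),\ \psi(z')=T^k\psi(z)\}
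$$
is non-empty, compact and invariant under $T\times T$. By minimality its first projection is $X$. So we can choose $a_0=a,a_1,a_2,\dots$ with $(a_j,a_{j+1})\in Z$ for all $j$. Then $\phi(a_j)=\phi(a)$ and $\psi(a_j)=T^{jk}\psi(a)$. By hypothesis the points $\psi(a_j)$ form a finite set. Since $\psi(a)$ is not periodic, $k=0$.\hfill$\Box$

\subsection{Proof of Theorem \protect{\ref{main}}.}

Consider a family of more than $2^{M^2}$ factor maps from $(X,T)$ onto non-periodic subshifts. We may take it finite, so that its members have a common radius $n$. Put $m=(6C+2)n$. Since $M=6C(C+1)$, we have $Mn=C(m+4n)$.

Fix $x\in X$. For each map $\phi$ of the family, let
$$
P(\phi)=\Bigl\{\bigl(\lfloor i/n\rfloor,\lfloor j/n\rfloor\bigr)\ ;\ 0\leq i,j<Mn,\ \ \phi(x)_{[i,i+m)}=\phi(x)_{[j,j+m)}\Bigr\}.
$$
This is a subset of $\{0,\dots,M-1\}^2$, so two members $\phi,\psi$ of the family satisfy $P(\phi)=P(\psi)$. We show that they have the same fibres. Let $a,b\in X$ be such that $\phi(a)=\phi(b)$, and put $y=\psi(a)$ and $y'=\psi(b)$.

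\medskip

{\it Locally, $y'$ is a small shift of $y$.} Let $t\in\ZZ$. By (\ref{LR}), the word $x_{[0,Mn)}$ contains $a_{[t-2n,t+m+2n)}$ and $b_{[t-2n,t+m+2n)}$, say at positions $i-2n$ and $j-2n$. Then $0\leq i,j<Mn$, and for both $\chi=\phi$ and $\chi=\psi$ we have
\begin{equation}
\label{copy}
\begin{aligned}
\chi(a)_{[t-n,t+m+n)}&=\chi(x)_{[i-n,i+m+n)},\\
\chi(b)_{[t-n,t+m+n)}&=\chi(x)_{[j-n,j+m+n)}.
\end{aligned}
\end{equation}
With $\chi=\phi$, this shows that $(\lfloor i/n\rfloor,\lfloor j/n\rfloor)$ belongs to $P(\phi)$, hence to $P(\psi)$. So there are integers $\alpha,\beta$ with $|\alpha|,|\beta|<n$ and
$$
\psi(x)_{[i+\alpha,i+\alpha+m)}=\psi(x)_{[j+\beta,j+\beta+m)}.
$$
By (\ref{copy}) with $\chi=\psi$, this reads $y_{[t+\alpha,t+\alpha+m)}=y'_{[t+\beta,t+\beta+m)}$. Thus the integer $k_t=\alpha-\beta$ satisfies $|k_t|<2n$ and
\begin{equation}
\label{local}
y'_s=y_{s+k_t}\quad\mbox{for}\quad t+n\leq s\leq t+m-n.
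\end{equation}

{\it The shift is constant.} Comparing (\ref{local}) for $t$ and $t+1$, we get $y_{s+k_t}=y_{s+k_{t+1}}$ for $m-2n=6Cn$ consecutive integers $s$. As $|k_t-k_{t+1}|<4n$, Lemma \ref{period} gives $k_t=k_{t+1}$. So all the $k_t$ are equal to one integer $k$, and (\ref{local}) says that $\psi(b)=T^k\psi(a)$, with $|k|<2n$.

\medskip

{\it The shift is zero.} We have just verified the hypothesis of Lemma \ref{shift} with $D=2n$. Hence $\phi(a)=\phi(b)$ implies $\psi(a)=\psi(b)$. Exchanging $\phi$ and $\psi$ gives the converse. The two maps have the same fibres, and so their images are isomorphic.\hfill$\Box$

\subsection{Chains of factors and coalescence.}

Since Theorem \ref{main} counts the partitions into fibres, it also gives back the result of \cite{DHS} on chains and the coalescence proved in \cite{Du}.

\begin{coro}
Let
$$
(X,T)=(Y_0,T)\stackrel{\gamma_1}{\longrightarrow}(Y_1,T)\stackrel{\gamma_2}{\longrightarrow}\cdots\stackrel{\gamma_N}{\longrightarrow}(Y_N,T)
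$$
be factor maps between non-periodic subshifts, with $N\geq 2^{M^2}$. Then one of the $\gamma_i$ is an isomorphism. In particular, if $(X,T)$ is non-periodic, every factor map from $(X,T)$ onto itself is an isomorphism.
\end{coro}
{\bf Proof.} Let $\phi_0$ be the identity of $X$ and $\phi_i=\gamma_i\cdots\gamma_1$ for $1\leq i\leq N$. By Theorem \ref{main} there are $i<j$ such that $\phi_i$ and $\phi_j$ have the same fibres. Then $\gamma_j\cdots\gamma_{i+1}$ is injective on $Y_i$, and so is $\gamma_{i+1}$. For the last statement, take all the $\gamma_i$ equal to the given map.\hfill$\Box$

\end{document}
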